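# A telescoping proof of the Chern–Simons–Yang–Mills expansion of the spectral action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Nuland and van Suijlekom proved that an inner fluctuation of the spectral action is an absolutely convergent series of Chern–Simons and Yang–Mills terms. We give a short, self-contained proof. All the cochains come from one trace on an algebra of resolvents. In a $2\times2$ matrix representation of universal forms over this algebra, one minus the curvature factorizes, and the series telescopes. The proof also gives an exact remainder and needs a weaker hypothesis on the cutoff function.

## 1. Introduction

### The theorem

Let $(\mathcal A,\mathcal H,D)$ be an $s$-summable spectral triple, $s\in\mathbb N$. Thus $D$ is self-adjoint, $(D-i)^{-1}$ lies in the Schatten class $\mathcal S^s$, and $\mathcal A\subseteq\mathcal B(\mathcal H)$ is a unital $*$-algebra whose elements preserve $\operatorname{dom}D$ and have bounded commutators with $D$. Fix a universal one-form $A=\sum_{j=1}^\ell a_j\,db_j$ such that $V=\sum_j a_j[D,b_j]$ is self-adjoint, and put
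$$F_t=t\,dA+t^2A^2,\qquad F=F_1,\qquad \mathrm{cs}_{2k-1}(A)=\int_0^1AF_t^{k-1}\,dt .$$

We recall the definitions of [NS1]. The Fourier transform is normalized by $g(x)=\int\hat g(\xi)e^{ix\xi}d\xi$, and $u(z)=z-i$. For $0<\gamma\le1$, the class $\mathcal E^{s,\gamma}$ consists of the smooth $f:\mathbb R\to\mathbb C$ for which there is $C_f\ge1$ with
$$\big\|\widehat{(fu^m)^{(n)}}\big\|_{L^1}\le C_f^{n+1}\,n!^{\gamma}\qquad(0\le m\le s,\ n\ge0).$$
For bounded operators $V_1,\dots,V_n$, define
$$T_f(V_1,\dots,V_n)=\int_{\Delta_n}\int_{\mathbb R}e^{i\xi\mu_0D}V_1e^{i\xi\mu_1D}\cdots V_ne^{i\xi\mu_nD}\,\widehat{f^{(n)}}(\xi)\,d\xi\,d\mu ,$$
$$\langle V_1,\dots,V_n\rangle_f=\sum_{j=1}^n\operatorname{Tr}T_f(V_j,\dots,V_n,V_1,\dots,V_{j-1}).$$
The integral is strong, and the simplex $\Delta_n$ has mass $1/n!$. The existence of these traces will be proved below. The cochains are
$$\phi_n(a_0,\dots,a_n)=\langle a_0[D,a_1],[D,a_2],\dots,[D,a_n]\rangle_f,$$
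$$\psi_{n}(a_0,\dots,a_n)=\phi_n(a_0,\dots,a_n)-\tfrac12\phi_{n+1}(1,a_0,\dots,a_n)\qquad(n\text{ odd}).$$
For a cochain $\chi$, write $\int_\chi a_0\,da_1\cdots da_n=\chi(a_0,\dots,a_n)$. We abbreviate
$$\mathrm{CS}_k=\int_{\psi_{2k-1}}\mathrm{cs}_{2k-1}(A),\qquad \mathrm{YM}_k=\frac1{2k}\int_{\phi_{2k}}F^k .$$

**Theorem A** (van Nuland and van Suijlekom [NS1, Theorem 27]). *If $f\in\mathcal E^{s,\gamma}$ with $0<\gamma<1$, then*
$$\operatorname{Tr}\big(f(D+V)-f(D)\big)=\sum_{k=1}^\infty(\mathrm{CS}_k+\mathrm{YM}_k),\tag{1}$$
*and the series converges absolutely.*

### Previous work

Connes and Chamseddine [CC] found such an expansion for the scale-invariant part of the spectral action, in dimension at most four and with vanishing tadpole. The only proof of Theorem A that I know is that of [NS1]. Chapter 3 of the thesis [N] is adapted from the authors' papers. The review [NS2] treats general brackets, computes low orders, and refers to [NS1] for the full proof.

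That proof has five stages:

1. It establishes trace-class bounds, continuity properties and a Taylor expansion for multiple operator integrals.
2. It converts each Taylor coefficient into universal forms.
3. It regroups the resulting noncommutative monomials by degree.
4. It identifies the Yang–Mills terms by an induction with the Bianchi identity, tracking the failure of $\int_\phi$ to be a trace.
5. It estimates the monomials left over by the regrouping.

### What is new

We do not expand in powers of $V$, so there is nothing to regroup. Stages 2–4 are replaced by the factorization (9) below, which gives
$$\mathrm{CS}_k+\mathrm{YM}_k=E_{k-1}-E_k .$$
Here $E_k$ is an explicit integral and $E_0$ is the left side of (1). Stage 5 becomes a geometric bound on $E_k$. Stage 1 is replaced by two elementary lemmas on contour integrals. No result of [NS1], and no theorem on multiple operator integrals, is used.

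The argument proves slightly more than Theorem A. Fix $r>0$. For $g$ holomorphic near the strip $S_r=\{|\operatorname{Im}z|\le r\}$, let
$$N_m(g)=\max_{0\le j\le m}\ \sup_{S_r}|gu^j| .$$
Put
$$v=\|V\|,\qquad y=\sum_j\|[D,a_j]\|\,\|[D,b_j]\|,\qquad \theta=\frac{y+v^2}{r^2}+\frac{vy}{r^3},\qquad \kappa=(1+v)\|(D-i)^{-1}\|_s .$$

**Theorem B.** *Let $f$ be holomorphic near $S_r$ with $N_s(f)<\infty$, and set $M=N_s(f)(1+r)^s\kappa^s$. For every $K\ge0$,*
$$\Big|\operatorname{Tr}\big(f(D+V)-f(D)\big)-\sum_{k=1}^K(\mathrm{CS}_k+\mathrm{YM}_k)\Big|\le(3K+1)\,M\,\frac vr\,\theta^K .\tag{2}$$
*If $\theta<1$, then $\sum_k\mathrm{CS}_k$ and $\sum_k\mathrm{YM}_k$ both converge absolutely, and (1) holds.*

The definition of $T_f$ makes sense for these $f$: by Cauchy's estimates all derivatives of $f$ lie in $L^2(\mathbb R)$, so their Fourier transforms are integrable.

We show in Section 4 that every $f$ in Theorem A satisfies the hypothesis of Theorem B for all $r$. So does $f(x)=(\sin x/x)^s$, which lies in no $\mathcal E^{s,\gamma}$ because $fu^s$ does not vanish at infinity.

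### Borrowed ideas

Resolvent formulas for the bracket appear, under extra assumptions, in [vS, NS1, NS2]. The recursion in Lemma 1 is the resolvent form of a device from [Sk, NSk], also used in [NS1]. The homomorphism $a\mapsto DaD^{-1}$ occurs in [CC], and we apply it with $z-D$ in place of $D$. Representing forms through a pair of homomorphisms, and obtaining cocycles from a trace in this way, goes back to Connes and Cuntz [C, CCu].

## 2. A trace on products of resolvents

In Sections 2 and 3, $f$ is as in Theorem B. For $0\le t\le1$ put
$$D_t=D+tV,\qquad R_t(z)=(z-D_t)^{-1},\qquad R=R_0,\qquad Q_t=(D_t-i)^{-1}.$$
The resolvent identity reads
$$R_{t+h}=R_t+hR_{t+h}VR_t .\tag{3}$$
It gives $Q_t=(1-tQ_tV)Q_0$, so $\|Q_t\|_s\le\kappa$. In particular, each $D_t$ has an orthonormal eigenbasis.

Let $\mathcal R$ be the algebra of $\mathcal B(\mathcal H)$-valued functions on $\mathbb C\setminus\mathbb R$ generated by the constants and the $R_t$. It is spanned by the *words*
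$$G=W_0R_{t_1}W_1\cdots R_{t_n}W_n,\qquad W_j\in\mathcal B(\mathcal H).$$
A word written in this way has *length* $n$ and *weight* $w(G)=r^{-n}\prod_j\|W_j\|$. Under multiplication, lengths add and weights are submultiplicative. The words of positive length span an ideal $\mathcal R_+$. Since $R_t'=-R_t^2$, differentiation in $z$ maps $\mathcal R$ into $\mathcal R_+$.

Let $\Gamma$ be the positively oriented boundary of $S_r$, which consists of two lines. For $g$ holomorphic near $S_r$ and bounded on $S_r$, consider the weak integral
$$I_g(G)=\frac1{2\pi i}\int_\Gamma g(z)G(z)\,dz .$$
On $\Gamma$ we have $\|R_t(z)\|\le1/r$. The spectral theorem and $\int_{\mathbb R}(x^2+r^2)^{-1}dx=\pi/r$ give
$$\int_\Gamma\|R_t(z)\eta\|^2\,|dz|=\int_\Gamma\|R_t(z)^*\eta\|^2\,|dz|=\frac{2\pi}r\|\eta\|^2\qquad(\eta\in\mathcal H).$$
Hence $I_g(G)$ converges and defines a bounded operator in the following two cases.

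* If $n\ge2$, apply Cauchy–Schwarz to the first and last resolvents, and bound the others by $1/r$. This gives
$$\|I_g(G)\|\le r\,N_0(g)\,w(G).\tag{4}$$
* If $n=1$ and $N_1(g)<\infty$, apply Cauchy–Schwarz to the resolvent and to $g\in L^2(\Gamma)$. Cauchy's formula on eigenvectors then gives
$$I_g(W_0R_tW_1)=W_0\,g(D_t)\,W_1 .\tag{5}$$

**Lemma 1.** *In either case, if $0\le m\le s$ and $N_m(g)<\infty$, then*
$$\|I_g(G)\|_{s/m}\le r\,N_m(g)\,(1+r)^m\kappa^m\,w(G),$$
*where $\|\cdot\|_{s/0}$ is the operator norm.*

*Proof.* For $n=1$, use (5), the identity $g(D_t)=(gu^m)(D_t)Q_t^m$, and Hölder's inequality.

For $n\ge2$ we induct on $m$. The case $m=0$ is (4). Let $m\ge1$ and write $G=LR_tW$, with $L$ of length $n-1$. Since $R_t=(uR_t-1)Q_t$,
$$I_g(G)=\big(I_{gu}(LR_t)-I_g(L)\big)\,Q_tW .$$
Both $N_{m-1}(gu)$ and $N_{m-1}(g)$ are at most $N_m(g)$, and
$$\big(w(LR_t)+w(L)\big)\|W\|=(1+r)\,w(G).$$
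The estimate for $m-1$ and Hölder's inequality finish the proof. ∎

Taking $m=s$, we see that $I_f(G)$ is trace class for $G\in\mathcal R_+$. We may therefore define linear functionals
$$\sigma(G)=\operatorname{Tr}I_f(G)\quad(G\in\mathcal R_+),\qquad\qquad\tau(G)=-\sigma(G')\quad(G\in\mathcal R).$$
For a word of positive length, $|\sigma(G)|\le rMw(G)$.

**Lemma 2.**

(a) *$\tau$ is a trace on $\mathcal R$.*

(b) *$|\tau(G)|\le nMw(G)$ for every word $G$ of length $n$.*

(c) *$\tau(V_1R\cdots V_nR)=\langle V_1,\dots,V_n\rangle_f$ for all bounded $V_1,\dots,V_n$.*

(d) *$\operatorname{Tr}\big(f(D+V)-f(D)\big)=\int_0^1\tau(VR_t)\,dt$, and the integrand is continuous.*

*Proof.* (a) We claim that $\sigma(LG)=\sigma(GL)$ for $L\in\mathcal R$ and $G\in\mathcal R_+$. Since $\mathcal R_+$ is an ideal, it suffices to let $L$ be a generator. For constant $L$ this is cyclicity of $\operatorname{Tr}$. For $L=R_t$, the trace-class operators $I_f(R_tG)$ and $I_f(GR_t)$ have the same diagonal in an eigenbasis of $D_t$. Indeed, if $D_te=\lambda e$, both diagonal entries at $e$ equal
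$$\frac1{2\pi i}\int_\Gamma\frac{f(z)}{z-\lambda}\,\langle e,G(z)e\rangle\,dz .$$
This proves the claim. For all $G,L\in\mathcal R$ we then have
$$\tau(GL)=-\sigma(G'L+GL')=-\sigma(LG'+L'G)=\tau(LG).$$

(b) The function $-G'$ is a sum of $n$ words of weight $w(G)/r$.

(c) We first check that
$$T_f(V_1,\dots,V_n)=I_f(RV_1R\cdots V_nR).\tag{6}$$
Choose an orthonormal eigenbasis $De_j=\lambda_je_j$, and let $p_N$ project onto its first $N$ vectors. Replace each $V_j$ by $p_NV_jp_N$. As $N\to\infty$, each side of (6) converges weakly to its original value by dominated convergence. On the right, the dominating function is the one used for (4).

By multilinearity we may thus assume that the $V_j$ are matrix units in this basis. If $V_1\cdots V_n=0$, both sides vanish. Otherwise $V_j=|e_{i_{j-1}}\rangle\langle e_{i_j}|$ for some $i_0,\dots,i_n$. With $x_j=\lambda_{i_j}$, the two sides are then $V_1\cdots V_n$ multiplied by
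$$\int_{\Delta_n}f^{(n)}\Big(\sum_j\mu_jx_j\Big)d\mu\qquad\text{and}\qquad\frac1{2\pi i}\int_\Gamma\frac{f(z)\,dz}{(z-x_0)\cdots(z-x_n)} .$$
These are the classical Hermite–Genocchi and Cauchy formulas for the same divided difference $f[x_0,\dots,x_n]$. This proves (6). In particular, $T_f(V_1,\dots,V_n)$ is trace class.

Now $-(V_1R\cdots V_nR)'$ is the sum of the $n$ words obtained by doubling one $R$. Cut each word between the doubled resolvents and rotate it under $\sigma$. By (6), the results are the $n$ terms of $\langle V_1,\dots,V_n\rangle_f$.

(d) By (5), $S(t):=\operatorname{Tr}f(D_t)=\sigma(R_t)$. Applying (3) twice gives
$$R_{t+h}-R_t=hR_tVR_t+h^2R_{t+h}VR_tVR_t .$$
Also $\sigma(R_tVR_t)=\sigma(VR_t^2)=\tau(VR_t)$. So Lemma 1 gives
$$S(t+h)-S(t)=h\,\tau(VR_t)+O(h^2),$$
uniformly for $t,t+h\in[0,1]$. Thus $S'(t)=\tau(VR_t)$. Exchanging $t$ and $t+h$ shows that $S'$ is Lipschitz. Now integrate. ∎

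## 3. The series telescopes

### Forms as matrices

For $a\in\mathcal A$, define elements of $\mathcal R$ by
$$q(a)=[D,a]R,\qquad\bar a=a-q(a)=(z-D)\,a\,(z-D)^{-1}.$$
The last expression shows that $a\mapsto\bar a$ is a unital homomorphism. Put
$$\pi(a)=\begin{pmatrix}a&0\\0&\bar a\end{pmatrix},\qquad \pi(da)=\left[\begin{pmatrix}0&-1\\1&0\end{pmatrix},\pi(a)\right]=\begin{pmatrix}0&q(a)\\q(a)&0\end{pmatrix}.$$
A commutator is a derivation. By the universal property of $\Omega^\bullet(\mathcal A)$, the map $\pi$ therefore extends to an algebra homomorphism $\Omega^\bullet(\mathcal A)\to M_2(\mathcal R)$.

By Lemma 2(c) and the identity $a_0-\frac12q(a_0)=\frac12(a_0+\bar a_0)$,
$$\begin{aligned}\phi_n(a_0,\dots,a_n)&=\tau\big(a_0\,q(a_1)\cdots q(a_n)\big),\\ \psi_n(a_0,\dots,a_n)&=\tfrac12\tau\big((a_0+\bar a_0)\,q(a_1)\cdots q(a_n)\big).\end{aligned}\tag{7}$$
For forms $\omega$ of the appropriate degrees, this says that
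$$\int_{\phi_{2k}}\omega=\tau\big(\pi(\omega)_{11}\big),\qquad\int_{\psi_{2k-1}}\omega=\tfrac12\tau\big(\pi(\omega)_{12}+\pi(\omega)_{21}\big).\tag{8}$$

### The factorization

Set
$$X=\sum_ja_jq(b_j)=VR,\qquad Y=\sum_jq(a_j)q(b_j),\qquad\bar X=\sum_j\bar a_jq(b_j)=X-Y .$$
Then
$$\pi(A)=\begin{pmatrix}0&X\\\bar X&0\end{pmatrix},\qquad\pi(dA)=\begin{pmatrix}Y&0\\0&Y\end{pmatrix},\qquad\pi(F_t)=\begin{pmatrix}P_t&0\\0&\bar P_t\end{pmatrix},$$
where $P_t=t(X-\bar X)+t^2X\bar X$ and $\bar P_t=t(X-\bar X)+t^2\bar XX$. Hence
$$\boxed{\,1-P_t=(1-tX)(1+t\bar X),\qquad1-\bar P_t=(1+t\bar X)(1-tX).\,}\tag{9}$$

**Proposition 3.** *For every $K\ge0$,*
$$\operatorname{Tr}\big(f(D+V)-f(D)\big)-\sum_{k=1}^K(\mathrm{CS}_k+\mathrm{YM}_k)=E_K:=\int_0^1\tau\big(VR_tP_t^K\big)\,dt .$$

*Proof.* Write $\alpha=1-tX$ and $\beta=1+t\bar X$. Since $X$ commutes with $\alpha$, moving the last $\alpha$ to the front gives $\tau(X(\beta\alpha)^j)=\tau(X(\alpha\beta)^j)$. By (9) and the binomial theorem,
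$$\tau(X\bar P_t^{k-1})=\tau(XP_t^{k-1}).$$
So (8) gives
$$\mathrm{CS}_k=\frac12\int_0^1\tau\big(X\bar P_t^{k-1}+\bar XP_t^{k-1}\big)\,dt=\frac12\int_0^1\tau\big((X+\bar X)P_t^{k-1}\big)\,dt.\tag{10}$$
The polynomial $t\mapsto\tau(P_t^k)$ vanishes at $0$. Since $\tau$ is a trace, its derivative is $k\,\tau((\partial_tP_t)P_t^{k-1})$. So (8) also gives
$$\mathrm{YM}_k=\frac1{2k}\tau(P_1^k)=\frac12\int_0^1\tau\big((X-\bar X+2tX\bar X)P_t^{k-1}\big)\,dt.\tag{11}$$
Adding these,
$$\mathrm{CS}_k+\mathrm{YM}_k=\int_0^1\tau\big(X(1+t\bar X)P_t^{k-1}\big)\,dt .$$

By (3), $R_t(1-tX)=R$. Hence (9) yields $X(1+t\bar X)=VR_t(1-P_t)$, and therefore
$$\tau\big(X(1+t\bar X)P_t^{k-1}\big)=\tau\big(VR_tP_t^{k-1}\big)-\tau\big(VR_tP_t^{k}\big).$$
The left side is a polynomial in $t$, so each $\tau(VR_tP_t^k)$ is continuous by Lemma 2(d) and induction. Integrating gives $\mathrm{CS}_k+\mathrm{YM}_k=E_{k-1}-E_k$. Sum over $k$, and identify $E_0$ by Lemma 2(d). ∎

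## 4. Convergence

**Proof of Theorem B.** The words $X$ and $VR_t$ have length $1$ and weight $v/r$. The element $Y$ is a sum of words of length $2$ and total weight $y/r^2$. So for $0\le t\le1$,
$$P_t=tY+t^2X^2-t^2XY$$
is a sum of words of length at most $3$ and total weight at most $\theta$. Applying Lemma 2(b) to $E_K$, to (10), and to $\tau(P_1^k)$ in (11), we get
$$|E_K|\le(3K+1)M\frac vr\,\theta^K,\qquad|\mathrm{CS}_k|\le3kM\Big(\frac vr+\frac y{r^2}\Big)\theta^{k-1},\qquad|\mathrm{YM}_k|\le\frac32M\theta^k .$$
Together with Proposition 3, these bounds prove the theorem. ∎

**Proof of Theorem A.** Let $f\in\mathcal E^{s,\gamma}$ with $\gamma<1$. For $0\le m\le s$, Fourier inversion gives $\sup_{\mathbb R}|(fu^m)^{(n)}|\le C_f^{n+1}n!^\gamma$. By Taylor's theorem, $f$ extends to an entire function. Expanding $fu^m$ about $\operatorname{Re}z$ shows that, for every $r>0$,
$$N_s(f)\le\sum_{n\ge0}C_f^{n+1}\,n!^{\gamma-1}r^n<\infty .\tag{12}$$
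Choose $r$ so large that $\theta<1$, and apply Theorem B. ∎

## 5. Complements

The proof of the main theorem is complete. Three companion results of [NS1] follow from the same formulas.

**The case $\gamma=1$** ([NS1, Corollary 34]). If $f\in\mathcal E^{s,1}$, then $f$ extends holomorphically to $|\operatorname{Im}z|<1/C_f$, and (12) holds for $r=1/(2C_f)$. Replacing $A$ by $\varepsilon A$ multiplies $v$ and $y$ by $|\varepsilon|$. So $\theta<1$, and (1) holds for $\varepsilon A$, for all sufficiently small real $\varepsilon$.

**The rate of convergence.** Let $f\in\mathcal E^{s,\gamma}$ with $0<\gamma\le1$. Take $r=(K+1)^{1-\gamma}/(2C_f)$ in (2), whose left side does not depend on $r$. Since $(K+1)^n/n!\le e^{K+1}$, (12) gives $N_s(f)\le2C_fe^{K+1}$. Moreover,
$$1+r\le K+2,\qquad \frac1r\le2C_f,\qquad\theta\le\frac{(2C_f)^3\,(y+v^2+vy)}{(K+1)^{2(1-\gamma)}} .$$
As $(K+1)^K\ge K!$, there is a constant $C$, depending only on $C_f$ and $s$, such that
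$$|E_K|\le\frac{C^{K+1}}{K!^{\,2(1-\gamma)}}\;v\,(y+v^2+vy)^K\,(1+v)^s\,\|(D-i)^{-1}\|_s^s .$$
If all $a_j$, $b_j$ and their commutators with $D$ have norm at most $\rho$, then $v,y\le\ell\rho^2$. We thus recover the remainder bound of [NS1, Theorem 33], with the denominator $K!^{1-\gamma}$ replaced by its square.

**The cocycle identities** ([NS1, Proposition 19]). The coboundaries $b$ and $B$ are given by
$$\int_{b\chi}\omega\,da=(-1)^{\deg\omega}\int_\chi(\omega a-a\omega),\qquad B\chi(a_0,\dots,a_n)=\sum_{j=0}^n(-1)^{nj}\chi(1,a_j,\dots,a_{j-1}).$$
Put $c_n(a_0,\dots,a_n)=\tau(q(a_0)\cdots q(a_n))$, which is invariant under cyclic permutations. Then (7) gives
$$B\phi_{2k}=0,\qquad B\psi_{2k+1}=(2k+1)c_{2k}.$$
In particular, $B\psi_1(a)=\sigma(R[D,a]R)=\sigma(Ra-aR)=0$.

For even $\omega$, (8) and the trace property give $b\phi_{2k}=0$. For $\omega$ of degree $2k-1$ they give
$$\int_{\psi_{2k-1}}(a\omega-\omega a)=\tfrac12\tau\big((\pi(\omega)_{12}-\pi(\omega)_{21})\,q(a)\big),$$
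that is, $b\psi_{2k-1}=\frac12c_{2k}$. Hence $B\psi_{2k+1}=2(2k+1)\,b\psi_{2k-1}$. So the cochains $(-1)^{k-1}\frac{(k-1)!}{(2k-1)!}\psi_{2k-1}$ form an odd $(b,B)$-cocycle.

The truncated expansion for finitely differentiable $f$ and the application to $K$-theory are separate results of [NS1], and are not treated here.

## References

Result numbers for [NS1] refer to the arXiv version.

[C] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985), 41–144.

[CC] A. Connes and A. H. Chamseddine, *Inner fluctuations of the spectral action*, J. Geom. Phys. 57 (2006), 1–21; arXiv:hep-th/0605011.

[CCu] A. Connes and J. Cuntz, *Quasi homomorphismes, cohomologie cyclique et positivité*, Comm. Math. Phys. 114 (1988), 515–526.

[N] T. D. H. van Nuland, *C\*-algebraic results in the search for quantum gauge fields*, PhD thesis, 2022; arXiv:2212.06533.

[NS1] T. D. H. van Nuland and W. D. van Suijlekom, *Cyclic cocycles in the spectral action*, J. Noncommut. Geom. 16 (2022), 1103–1135; arXiv:2104.09899.

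[NS2] T. D. H. van Nuland and W. D. van Suijlekom, *Cyclic cocycles and one-loop corrections in the spectral action*, arXiv:2209.10094.

[NSk] T. D. H. van Nuland and A. Skripka, *Spectral shift for relative Schatten class perturbations*, arXiv:2102.00090.

[Sk] A. Skripka, *Asymptotic expansions for trace functionals*, J. Funct. Anal. 266 (2014), 2845–2866.

[vS] W. D. van Suijlekom, *Perturbations and operator trace functions*, J. Funct. Anal. 260 (2011), 2483–2496.
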